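\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\Pp}{\mathcal P}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\pjp}{{p_j(\cdot)}}
\newcommand{\cpjp}{{p_j'(\cdot)}}
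\newcommand{\qq}{{q(\cdot)}}
\newcommand{\cqq}{{q'(\cdot)}}
\newcommand{\vecpp}{{\vec p(\cdot)}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[The multilinear maximal operator]{The multilinear maximal operator on weighted variable Lebesgue spaces with arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the multilinear maximal operator to map $L^{p_1(\cdot)}(w_1)\times\cdots\times L^{p_m(\cdot)}(w_m)$ into $L^\pp(w_1\cdots w_m)$. The exponents are arbitrary measurable functions with values in $[1,\infty]$; Cruz-Uribe and Guzm\'an solved the bilinear problem for bounded, log-H\"older continuous exponents. The proof rests on a theorem valid for all Banach function spaces: the multilinear maximal inequality is equivalent to $m+1$ linear ones. As applications we prove the bilinear form of Diening's averaging criterion, conjectured by Cruz-Uribe and Guzm\'an, and weighted estimates for multilinear singular integrals.
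\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the multilinear maximal operator
\[
\M\vec f(x)=\sup_{Q\ni x}\prod_{j=1}^m\frac1{|Q|}\int_Q|f_j|\,dy,
\qquad \vec f=(f_1,\dots,f_m),
\]
and the weighted inequality
\begin{equation}\label{eqn:main}
\|(\M\vec f)\,w\|_\pp\le C\prod_{j=1}^m\|f_jw_j\|_\pjp,
\qquad \frac1{p(x)}=\sum_{j=1}^m\frac1{p_j(x)},\quad w=\prod_{j=1}^m w_j.
\end{equation}
We determine all the exponents and weights for which it holds. We start with what is known; the definitions are in Section~\ref{sec:main}.

When $m=1$, $\M$ is the Hardy--Littlewood maximal operator $M$, and for a constant exponent \eqref{eqn:main} is governed by Muckenhoupt's $A_p$ condition. Lerner, Ombrosi, P\'erez, Torres and Trujillo-Gonz\'alez~\cite{LOPTT} found the corresponding class $A_{\vec p}$ for $m\ge2$. It is strictly larger than the product of the linear classes, so the bound $\M\vec f\le\prod_jMf_j$ does not explain \eqref{eqn:main}.

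For log-H\"older continuous exponents the linear problem was solved in~\cite{CDH,CFN}. Cruz-Uribe and Guzm\'an~\cite[Theorem~2.4]{CG} then proved the following. If $m=2$, the $\pjp$ are log-H\"older continuous, and $1<(p_j)_-\le(p_j)_+<\infty$, then \eqref{eqn:main} is equivalent to the $\A_\vecpp$ condition
\begin{equation}\label{eqn:Ap}
\sup_Q|Q|^{-m}\|w\chi_Q\|_\pp\prod_{j=1}^m\|w_j^{-1}\chi_Q\|_\cpjp<\infty.
\end{equation}
There are now $m$-linear, fractional and limited range versions of their theorem~\cite{Cao,Cen,CHSW}, again for log-H\"older exponents. Without such a hypothesis \eqref{eqn:Ap} is not sufficient, even if $m=1$ and $w=1$; see~\cite[Theorem~5.3.4]{DHHR}.

The characterizations in the literature that allow rough exponents are linear and assume $1<p_-\le p_+<\infty$. In the unweighted case Diening~\cite{Die} gave one in terms of averaging operators, and Lerner~\cite{LerInt} recently found an integral test. In the weighted case Gon\c calves, Oikari and Roberts~\cite{GOR} showed that $M$ is bounded exactly when $w\in\A_\pp$ and there is a positive $h\in L^1$ such that $w^{-1}h^{1/\pp}$ and $wh^{1/p'(\cdot)}$ are in $A_1$.

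Our main result, Theorem~\ref{thm:main}, characterizes \eqref{eqn:main} for every $m$ and with no assumption on the exponents. The criterion is that one function, computed from the exponents and the weights, belongs to the target space. If $p_+<\infty$, it is equivalent to the convergence of a series (Theorem~\ref{thm:series}). Behind both results is Theorem~\ref{thm:bfs}, which splits the boundedness of $\M$ on any product of Banach function spaces into $m+1$ inequalities for $M$. This splitting also gives the shorter proof of the theorem of Cruz-Uribe and Guzm\'an that was sought in~\cite[Remark~1.1]{CG}, although by a different method from the one suggested there. The same argument proves their conjecture on averaging operators~\cite[Remark~5.3]{CG}.

Section~\ref{sec:main} contains the statements, and Section~\ref{sec:prelim} the background material. In Section~\ref{sec:major} we construct the majorants on which the proofs depend. Theorems~\ref{thm:bfs}, \ref{thm:main} and~\ref{thm:series} are proved in Sections~\ref{sec:bfs}, \ref{sec:proof-main} and~\ref{sec:series}. Section~\ref{sec:appl} treats averaging operators and singular integrals, and Section~\ref{sec:ex} gives two examples.

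\medskip

From now on $m\ge2$. Cubes lie in $\R^n$ and have sides parallel to the axes; $\ell(Q)$ is the side-length of $Q$, and $3Q$ is its concentric triple. We write $\av f_Q=|Q|^{-1}\int_Qf\,dx$ and, for $r>0$,
\[
\av f_{r,Q}=\av{|f|^r}_Q^{1/r},\qquad \av f_{0,Q}=\exp\av{\log|f|}_Q.
\]
The operators $M_r$ and $\M_r$ are defined like $M$ and $\M$, with the averages $\av{\cdot}_{r,Q}$. Pointwise inequalities hold almost everywhere, and $\inf_Q$ is the essential infimum. The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of the cubes and test functions involved, and $A\approx B$ means $A\lesssim B\lesssim A$.

\section{Main results}\label{sec:main}

Let $\qq:\R^n\to[1/m,\infty]$ be measurable, with essential infimum $q_-$ and essential supremum $q_+$. Define
\[
\|f\|_\qq=\inf\Big\{\lambda>0:\int_{\R^n}\big(|f(x)|/\lambda\big)^{q(x)}\,dx\le1\Big\},
\]
where $s^\infty=0$ for $0\le s\le1$ and $s^\infty=\infty$ for $s>1$. This is equivalent to the quasi-norm used in~\cite{CG}. A weight is a measurable function $v$ with $0<v<\infty$ a.e., and $L^\qq(v)$ is the space with quasi-norm $\|fv\|_\qq$. Let $\Pp$ be the set of measurable exponents with values in $[1,\infty]$; a prime denotes the pointwise conjugate exponent. Given $\pjp\in\Pp$ and weights $w_j$, we always define $\pp$ and $w$ as in \eqref{eqn:main}.

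\begin{definition}\label{defn:main}
For a cube $Q$ and $0<t\le1$, let
\begin{align*}
a(Q,t)&=\prod_{j=1}^m|Q|^{-1}\|t^{1/\pjp}w_j^{-1}\chi_Q\|_\cpjp,\\
[\vec w]_{Q,t}&=a(Q,t)\,\|t^{-1/\pp}w\chi_Q\|_\pp .
\end{align*}
Given $K>0$, we call the pair $(Q,t)$ \emph{$K$-bad} if $[\vec w]_{Q,t}>K$, and we set
\[
\E_K(x)=\sup\{a(Q,t): x\in Q,\ (Q,t)\text{ is $K$-bad}\}.
\]
Here $\sup\emptyset=0$, and the cubes are open, so that $\E_K$ is lower semicontinuous.
\end{definition}

\begin{theorem}\label{thm:main}
Let $p_1(\cdot),\dots,p_m(\cdot)\in\Pp$ and let $w_1,\dots,w_m$ be weights. The following are equivalent.
\begin{enumerate}
\item[(i)] $\M:L^{p_1(\cdot)}(w_1)\times\cdots\times L^{p_m(\cdot)}(w_m)\to L^\pp(w)$ is bounded.
\item[(ii)] $(p_j)_->1$ for every $j$, and $\E_K\in L^\pp(w)$ for some $K$.
\item[(iii)] $(p_j)_->1$ for every $j$, and $M$ is bounded on each of the spaces
\[
L^{m\pp}(w^{1/m}),\qquad L^{m\cpjp}(w_j^{-1/m}),\quad 1\le j\le m.
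\]
\end{enumerate}
\end{theorem}

\begin{remark}
The number $[\vec w]_{Q,t}$ is the expression in \eqref{eqn:Ap} for the weights $t^{-1/\pjp}w_j$. Since $[\vec w]_{Q,1}\le\max(K,\|\E_Kw\|_\pp)$, condition (ii) contains the $\A_\vecpp$ condition. For constant exponents $[\vec w]_{Q,t}$ does not depend on $t$, and \eqref{eqn:Ap} says that $\E_K=0$ for large $K$. In general, the values $t<1$ carry the information that \eqref{eqn:Ap} misses.
\end{remark}

\begin{remark}
By H\"older's inequality, \eqref{eqn:Ap} implies the linear conditions $w^{1/m}\in\A_{m\pp}$ and $w_j^{-1/m}\in\A_{m\cpjp}$; see~\cite[Proposition~4.7]{CG}. Under the hypotheses of~\cite[Theorem~2.4]{CG}, the linear theorem of~\cite{CDH,CFN} turns these into (iii). Thus that theorem follows from the implication (iii)$\Rightarrow$(i).
\end{remark}

When the target exponent is bounded, it is enough to know which pairs are bad. Let $\D_0$ be the standard dyadic grid, and put
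\[
\tau_K(Q)=\sup\{t\in(0,1]:[\vec w]_{Q,t}>K\}.
\]

\begin{theorem}\label{thm:series}
Let $\pjp\in\Pp$ satisfy $(p_j)_->1$, $1\le j\le m$, and let the $w_j$ be weights. If
\begin{equation}\label{eqn:series}
\sum_{Q\in\D_0}\tau_K(3Q)<\infty\qquad\text{for some }K,
\end{equation}
then \eqref{eqn:main} holds. If $p_+<\infty$, then \eqref{eqn:series} is also necessary for \eqref{eqn:main}.
\end{theorem}

\begin{remark}
The assumption $p_+<\infty$ allows every $\pjp$ to be unbounded. It cannot be dropped: see Example~\ref{ex:infty}. The choice $m=2$, $p_2=\infty$, $w_2=1$ shows that both criteria include the linear case. Theorem~\ref{thm:series} is a weighted, multilinear counterpart of Lerner's integral test~\cite{LerInt}. The parameter $t$ plays the same role as in the ``$t$-admissible pairs'' of~\cite{GOR}.
\end{remark}

We turn to general spaces. A \emph{Banach function space} is a Banach space $Z$ of measurable functions on $\R^n$ with three properties: it contains an a.e.\ positive function; $|f|\le|g|$ implies $\|f\|_Z\le\|g\|_Z$; and $0\le f_k\uparrow f$ implies $\|f_k\|_Z\uparrow\|f\|_Z$ (the Fatou property). Here $\|f\|_Z=\infty$ if $f\notin Z$. Powers and products are defined by
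\[
\|f\|_{Z^\theta}=\||f|^{1/\theta}\|_Z^\theta,\qquad
\|f\|_{Z_1\cdots Z_l}=\inf\Big\{\prod_i\|f_i\|_{Z_i}:|f|\le\prod_i|f_i|\Big\}.
\]
As in~\cite{Rut}, $Z$ is \emph{$A_q$-regular} if there is $C$ such that every $f$ with $\|f\|_Z\le1$ has a majorant $R\ge|f|$ with $\|R\|_Z\le C$ and $[R]_{A_q}\le C$.

\begin{theorem}\label{thm:bfs}
Let $X_1,\dots,X_m$ be Banach function spaces and $X=X_1\cdots X_m$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\M:X_1\times\cdots\times X_m\to X$ is bounded.
\item[(b)] $M$ is bounded on $X^{1/m}$ and on $X_j^{1/m}(L^1)^{1/m'}$, $1\le j\le m$.
\item[(c)] $M_\delta$ is bounded on $X$ for some $\delta>0$, and each $X_j$ is $A_q$-regular for some $q<\infty$.
\item[(d)] $\M_r:X_1\times\cdots\times X_m\to X$ is bounded for some $r>1$.
\end{enumerate}
\end{theorem}

\begin{remark}
For weighted Lebesgue spaces, (a)$\Leftrightarrow$(b) amounts to the description of $A_{\vec p}$ by linear classes in~\cite[Theorem~3.6]{LOPTT}. The linear analogue of (a)$\Rightarrow$(d) is in~\cite{LO}. Cao~\cite{Cao} has recently proved multilinear extrapolation on Banach function spaces, assuming that an $(m+1)$-sublinear maximal operator is bounded into $L^1$. That assumption is stronger than (a); for instance, it fails when every $X_j$ is $L^\infty$.
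\end{remark}

We give two applications. For a family $\Qq$ of pairwise disjoint cubes, let
\[
S_\Qq f=\sum_{Q\in\Qq}\av{|f|}_Q\chi_Q,\qquad T_\Qq\vec f=\prod_{j=1}^mS_\Qq f_j .
\]
Diening's theorem~\cite[Theorem~8.1]{Die} states that if $1<q_-\le q_+<\infty$, then $M$ is bounded on $L^\qq$ if and only if the $S_\Qq$ are uniformly bounded on $L^\qq$. Its bilinear analogue was conjectured in~\cite[Remark~5.3]{CG}.

\begin{theorem}\label{thm:avg}
Let $\pjp\in\Pp$ satisfy $(p_j)_->1$, $1\le j\le m$, and $p_+<\infty$. Then $\M:L^{p_1(\cdot)}\times\cdots\times L^{p_m(\cdot)}\to L^\pp$ is bounded if and only if the operators $T_\Qq$ are bounded between these spaces uniformly in $\Qq$.
\end{theorem}

\begin{remark}
One cannot insert arbitrary weights here. In~\cite{GOR} there is a space $L^\qq(v)$ on which the $S_\Qq$ are uniformly bounded but $M$ is unbounded, and $m$ copies of it give a multilinear counterexample.
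\end{remark}

The second application extends~\cite[Theorem~2.8]{CG}. We refer to~\cite{LOPTT} for the definition of an $m$-linear Calder\'on--Zygmund operator.

\begin{corollary}\label{cor:sio}
Suppose that the conditions of Theorem~\ref{thm:main} hold and $p_+<\infty$. If $T$ is an $m$-linear Calder\'on--Zygmund operator, then for all bounded $f_j$ of compact support,
\[
\|(T\vec f)\,w\|_\pp\lesssim\prod_{j=1}^m\|f_jw_j\|_\pjp .
\]
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

\subsection*{Weights}
For $1<q<\infty$ let $[u]_{A_q}=\sup_Q\av u_Q\av{u^{1-q'}}_Q^{q-1}$, and let $[u]_{A_1}=\|Mu/u\|_\infty$. The following facts are classical; see~\cite{GR}.

\begin{lemma}\label{lemma:weights}
In each statement, the constants depend only on $n$, $q$ and $A$.
\begin{enumerate}
\item If $q>1$ and $[u]_{A_q}\le A$, then $M$ is bounded on $L^q(u\,dx)$ and on $L^{q'}(u^{1-q'}dx)$.
\item If $q\ge1$ and $[u]_{A_q}\le A$, there is $r>1$ such that $\av u_{r,Q}\lesssim\av u_{0,Q}$ for all $Q$.
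\item $[uv^{1-q}]_{A_q}\le[u]_{A_1}[v]_{A_1}^{q-1}$.
\item (Coifman--Rochberg) If $0<Mf<\infty$ a.e., then $[(Mf)^{1/2}]_{A_1}\lesssim1$.
\item (John--Nirenberg) If $\|\log g\|_{BMO}\le A$, there is $\delta\in(0,1)$ such that $\av g_{\delta,Q}\lesssim\av g_{0,Q}$ for all $Q$.
\end{enumerate}
\end{lemma}

There are finitely many dyadic grids $\D$ such that $Mf\lesssim\sum_\D M^\D f$, where $M^\D$ is the maximal operator over $\D$; see~\cite{LN}. Fix a grid $\D$ and a bounded $f\ge0$ of compact support. Let $\beta=2^{n+1}$ and $\Omega_k=\{M^\D f>\beta^k\}$, $k\in\Z$. Then $\Omega_k$ is the union of the family $\Ss_k$ of maximal cubes with $\av f_Q>\beta^k$. We call $\Ss=\bigcup_k\Ss_k$ the Calder\'on--Zygmund cubes of $f$. For $Q\in\Ss_k$ put $E_Q=Q\setminus\Omega_{k+1}$. These sets are pairwise disjoint and, since $\av f_Q\le2^n\beta^k$,
\begin{equation}\label{eqn:CZ}
|E_Q|\ge\tfrac12|Q|,\qquad M^\D f\le\beta\sup_{Q\in\Ss}\av f_Q\chi_Q.
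\end{equation}

\subsection*{Banach function spaces}
The associate space $Z'$ has norm $\|g\|_{Z'}=\sup\{\int|fg|:\|f\|_Z\le1\}$. It is a Banach function space and $Z''=Z$; see~\cite{LoN}. Lozanovskii~\cite{Loz} proved that $Z\cdot Z'=L^1$ and that $(Z^\theta)'=(Z')^\theta(L^1)^{1-\theta}$ for $0<\theta<1$, with equal norms. Hence, if $1<q<\infty$,
\begin{equation}\label{eqn:loz}
\big((Z')^{1/q}\big)'=Z^{1/q}(L^1)^{1/q'}=Z\cdot(Z')^{1/q'}.
\end{equation}

We say that $Z$ has a \emph{lower estimate} if there are $1\le s<\infty$ and $A$ such that $(\sum_i\|g_i\|_Z^s)^{1/s}\le A\|\sum_ig_i\|_Z$ whenever the $g_i$ have disjoint supports. The next lemma is the duality theorem of Lerner~\cite{LerDual}, conjectured by Nieraeth~\cite{Nie24}. Lerner states it for $s$-concave spaces. We include a proof of the form that we use.

\begin{lemma}\label{lemma:lerner}
Let $Z$ be a Banach function space with a lower estimate. If $M$ is bounded on $Z$, then it is bounded on $Z'$.
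\end{lemma}

\begin{proof}
Let $0\le g\in Z$, and let $f\ge0$ be bounded with compact support. With the notation above, put $g_k=\sum_{Q\in\Ss_k}\av g_Q\chi_Q$. By \eqref{eqn:CZ},
\[
\int(M^\D f)g\,dx\le\beta\sum_{Q\in\Ss}\av f_Q\av g_Q|Q|=\beta\int f\sum_kg_k\,dx .
\]
By monotone convergence it therefore suffices to prove $\|\sum_kg_k\|_Z\lesssim\|g\|_Z$.

Let $N$ be the norm of $M$ on $Z$, and choose an integer $L$ with $2NAL^{-1/s}\le\frac12$. Fix a residue class $\Lambda\subset\Z$ modulo $L$. For $l\ge0$ define
\[
U_l=\sup_{k\in\Lambda}g_k\chi_{\Omega_{k+l}},\qquad
V_l=\sum_{k\in\Lambda}g_k\chi_{\Omega_{k+l}\setminus\Omega_{k+l+1}} .
\]
Then $\sum_{k\in\Lambda}g_k=\sum_lV_l$, $V_l\le U_l$, and $U_{l+1}\le U_l\le Mg$. If $k\in\Lambda$ and $P\in\Ss_{k+l}$, then $g_k$ is constant on $P$ and $V_l=g_k$ on $E_P$. Hence $U_l\le2MV_l$.

The functions $V_l,\dots,V_{l+L-1}$ have disjoint supports and are bounded by $U_l$. So one of them, say $V_i$, has norm at most $AL^{-1/s}\|U_l\|_Z$, and
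\[
\|U_{l+L}\|_Z\le\|U_i\|_Z\le2N\|V_i\|_Z\le\tfrac12\|U_l\|_Z .
\]
Thus $\|\sum_{k\in\Lambda}g_k\|_Z\le\sum_l\|U_l\|_Z\le2LN\|g\|_Z$. Now sum over the $L$ classes.
\end{proof}

\subsection*{Variable Lebesgue spaces}
Let $\Hh$ be the set of functions $h\ge0$ with $\int h\,dx\le1$. By monotone convergence, $\|f\|_\qq\le1$ if and only if $\int|f|^{q(x)}dx\le1$. With the convention $0^0=1$, this says that
\begin{equation}\label{eqn:ball}
\|f\|_\qq\le1\quad\Longleftrightarrow\quad|f|\le h^{1/\qq}\ \text{ for some }h\in\Hh.
\end{equation}
In particular, if $h\ge0$, $\int h\le A$ and $A\ge1$, then $\|h^{1/\qq}\|_\qq\le A^{1/q_-}$.

\begin{lemma}\label{lemma:var}
Let $\qq,\pjp\in\Pp$ and let $v,w_j$ be weights.
\begin{enumerate}
\item $\frac12\|g\|_\cqq\le\sup\{\int|fg|:\|f\|_\qq\le1\}\le2\|g\|_\cqq$. The space $L^\qq(v)$ is a Banach function space, and its associate is $L^\cqq(v^{-1})$, with an equivalent norm.
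\item $\prod_jL^\pjp(w_j)=L^\pp(w)$, with equivalent quasi-norms.
\item If $q_+<\infty$, then $L^\qq(v)$ has a lower estimate.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) see~\cite[Theorem~3.2.13, Corollary~3.2.14]{DHHR}. Part (2) follows from \eqref{eqn:ball}, because $h^{1/p}=\prod_jh^{1/p_j}$ and $\prod_jh_j^{1/p_j}\le(\sum_jh_j)^{1/p}$. Part (3) holds with $s=q_+$, because $\|g\|_\qq^{q_+}\le\int|g|^{q(x)}dx$ when $\|g\|_\qq\le1$.
\end{proof}

We will also use the identity $L^\qq(v)^\theta=L^{\qq/\theta}(v^\theta)$, and the fact that $M_\theta$ is bounded on a space $Z$ exactly when $M$ is bounded on $Z^\theta$.

\section{Majorants in Banach function spaces}\label{sec:major}

The Rubio de Francia algorithm sums the iterates of a sublinear operator. For $\M$ such sums produce cross terms. We take geometric means of the iterates instead, which $\M$ respects by H\"older's inequality. The averaging is that of the Markov--Kakutani theorem. Fixed point constructions of majorants, based on the Ky Fan--Kakutani theorem, are used by Rutsky~\cite{Rut,Rut2}, and other multilinear algorithms are given in~\cite{Cao,Nie19}.

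Let $Z_1,\dots,Z_l$ be Banach function spaces. Let $B$ be the set of tuples $\vec F=(F_1,\dots,F_l)$ with $F_i\ge0$ and $\|F_i\|_{Z_i}\le1$. A \emph{geometric mean} of tuples $\vec F^k$ is a finite componentwise product $\prod_k(\vec F^k)^{s_k}$ with $s_k>0$ and $\sum s_k=1$. By the arithmetic-geometric mean inequality, $B$ is closed under geometric means. By the Fatou property, it is closed under a.e.\ limits.

A \emph{monomial} is a map $P(\vec F)=\prod_iF_i^{\theta_i}$ with constants $\theta_i\ge0$. A map $T$ from $B$ to the measurable functions with values in $[0,\infty]$ is \emph{admissible} if, for tuples of positive functions,
\[
T\Big(\prod_k(\vec F^k)^{s_k}\Big)\le\prod_k(T\vec F^k)^{s_k},
\qquad\text{and}\qquad
T\vec F\le\liminf_kT\vec F^k\ \text{ if }\vec F^k\to\vec F\text{ a.e.}
\]
By H\"older's inequality and Fatou's lemma, $\M$, $T_\Qq$ and $\vec F\mapsto M(P(\vec F))$ are admissible.

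\begin{lemma}\label{lemma:fixed}
Let $T_1,\dots,T_J$ be admissible and let $P_1,\dots,P_J$ be monomials. Suppose there is a constant $A$ such that for every $\vec F\in B$ and every $\nu$,
\begin{equation}\label{eqn:step}
T_\nu\vec F\le A\,P_\nu(\vec G)\qquad\text{for some }\vec G\in B .
\end{equation}
Then for every $\vec f\in B$ there is $\vec R\in B$ such that, for all $i$ and $\nu$,
\[
R_i>0,\qquad f_i\le(J+2)R_i,\qquad T_\nu\vec R\le C\,P_\nu(\vec R).
\]
The constant $C$ depends only on $A$, $J$ and the monomials.
\end{lemma}

\begin{proof}
Choose positive functions $u_i$ and $u_i'$ in the unit balls of $Z_i$ and $Z_i'$. Put $F_i^0=(f_i+u_i)/(J+2)$. Given $\vec F^k\in B$, take tuples $\vec G^1,\dots,\vec G^J$ for it as in \eqref{eqn:step}, and set
\[
F_i^{k+1}=F_i^0+\frac1{J+2}\sum_{\nu=1}^JG_i^\nu .
\]
Then $\vec F^{k+1}\in B$, $F_i^{k+1}\ge F_i^0$, and $T_\nu\vec F^k\le CP_\nu(\vec F^{k+1})$.

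Let $\vec U^L=\prod_{k=0}^{L-1}(\vec F^k)^{1/L}\in B$. By admissibility,
\begin{equation}\label{eqn:almost}
T_\nu\vec U^L\le C\prod_{k=1}^LP_\nu(\vec F^k)^{1/L}=C\,\eta_{\nu,L}\,P_\nu(\vec U^L),
\qquad\eta_{\nu,L}=\bigg(\frac{P_\nu(\vec F^L)}{P_\nu(\vec F^0)}\bigg)^{1/L}.
\end{equation}
Since $\int\sum_LL^{-2}F_i^Lu_i'\,dx<\infty$, for a.e.\ $x$ we have $0<F_i^0(x)\le F_i^L(x)=O(L^2)$. Therefore $\eta_{\nu,L}\to1$ a.e.

Because $\log^2s\le s$ for $s\ge1$,
\[
\int\log^2(U_i^L/F_i^0)\,F_i^0u_i'\,dx\le\int U_i^Lu_i'\,dx\le1 .
\]
So the tuples $(\log(U_i^L/F_i^0))_i$ are bounded in the Hilbert space $\bigoplus_iL^2(F_i^0u_i'\,dx)$. By weak compactness and Mazur's lemma, some sequence of convex combinations of their tails converges in norm, and a subsequence converges a.e. In other words, there are geometric means $\vec V^k$ of the tuples $\vec U^L$, $L\ge k$, that converge a.e.\ to a tuple $\vec R$. We have $\vec R\in B$ and $R_i\ge F_i^0$. By \eqref{eqn:almost} and admissibility,
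\[
T_\nu\vec R\le\liminf_kT_\nu\vec V^k
\le C\lim_k\Big(P_\nu(\vec V^k)\sup_{L\ge k}\eta_{\nu,L}\Big)=CP_\nu(\vec R).\qedhere
\]
\end{proof}

In the next proposition, the equivalence of (1) and (2) is essentially due to Rubio de Francia and Rutsky; see~\cite{Rut,Rut2}.

\begin{proposition}\label{prop:reg}
Let $Z$ be a Banach function space, $1<q<\infty$, and $W=(Z')^{1/q}$. The following are equivalent:
\begin{enumerate}
\item $Z$ is $A_q$-regular;
\item $M$ is bounded on $W$ and on $W'$;
\item $M$ is bounded on $W'=Z^{1/q}(L^1)^{1/q'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1). Let $F\ge0$ with $\|F\|_Z\le1$, and let $R$ be its $A_q$ majorant. By Lemma~\ref{lemma:weights}(1),
\[
\int(Mg)^qF\le\int(Mg)^qR\lesssim\int|g|^qR\lesssim\|g\|_W^q,
\]
so $M$ is bounded on $W$. If $\|h\|_{W'}<1$, then by \eqref{eqn:loz} $|h|\le FG^{1/q'}$ with $F,G\ge0$ in the unit balls of $Z$ and $Z'$. Let $R$ be the majorant of $F$. Then $\int|h|^{q'}R^{1-q'}\le\int RG\lesssim1$, and so
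\[
\int(Mh)|g|\le\Big(\int(Mh)^{q'}R^{1-q'}\Big)^{1/q'}\Big(\int|g|^qR\Big)^{1/q}\lesssim\|g\|_W .
\]
This proves (2).

Assume (2). Apply Lemma~\ref{lemma:fixed} to the spaces $Z,Z'$, with
\[
P_1(F,G)=FG^{1/q'},\qquad P_2(F,G)=G^{1/q},\qquad T_\nu=M\circ P_\nu .
\]
Hypothesis \eqref{eqn:step} holds by (2) and \eqref{eqn:loz}. For $\|f\|_Z\le1$ we get $R\ge|f|/4$ and $S$ such that $\|R\|_Z\le1$ and both $RS^{1/q'}$ and $S^{1/q}$ are in $A_1$, with uniform constants. Since $R=(RS^{1/q'})(S^{1/q})^{1-q}$, Lemma~\ref{lemma:weights}(3) gives (1).

Finally, for disjointly supported $g_i$ we have $\|\sum g_i\|_W^q\le\sum\|g_i\|_W^q$. By duality $W'$ has a lower estimate with $s=q'$. So (3) implies (2) by Lemma~\ref{lemma:lerner}, and the converse is trivial.
\end{proof}

\section{Proof of Theorem~\ref{thm:bfs}}\label{sec:bfs}

Assume (a). If $|f|^m\le\prod_j|f_j|$, then $(Mf)^m\le\M\vec f$ by H\"older's inequality. Hence $M$ is bounded on $X^{1/m}$.

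By the definition of the quasi-norm of $X$, (a) gives \eqref{eqn:step} for the spaces $X_1,\dots,X_m$, the operator $\M$ and the monomial $F_1\cdots F_m$. Let $\|f_j\|_{X_j}\le1$. Lemma~\ref{lemma:fixed} yields positive functions $R_j\ge|f_j|/3$ with $\|R_j\|_{X_j}\le1$ such that, for every cube $Q$,
\begin{equation}\label{eqn:joint}
\prod_{j=1}^m\av{R_j}_Q\le C\prod_{j=1}^mR_j\quad\text{on }Q .
\end{equation}
In particular these averages are finite. Fix $j$ and rewrite \eqref{eqn:joint} as
\[
\bigg(\frac{\av{R_j}_Q}{R_j}\bigg)^{\frac1{m-1}}
\le C^{\frac1{m-1}}\prod_{i\ne j}\bigg(\frac{R_i}{\av{R_i}_Q}\bigg)^{\frac1{m-1}} .
\]
By H\"older's inequality, the product on the right has average at most $1$ on $Q$. Therefore
\begin{equation}\label{eqn:Am}
\av{R_j}_Q\,\av{R_j^{1-m'}}_Q^{m-1}\le C .
\end{equation}
Thus $X_j$ is $A_m$-regular, and (b) follows from Proposition~\ref{prop:reg}.

By the same proposition, (b) implies (c) with $\delta=1/m$ and $q=m$.

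Assume (c). Let $\|f_j\|_{X_j}\le1$ and let $R_j$ be the $A_q$ majorant of $f_j$. By Lemma~\ref{lemma:weights}(2) there is $r>1$, independent of $\vec f$, such that
\[
\prod_j\av{f_j}_{r,Q}\lesssim\prod_j\av{R_j}_{0,Q}=\av{R_1\cdots R_m}_{0,Q}\le\av{R_1\cdots R_m}_{\delta,Q}.
\]
Hence $\|\M_r\vec f\|_X\lesssim\|M_\delta(R_1\cdots R_m)\|_X\lesssim1$, which is (d). Since $\M\le\M_r$, (d) implies (a). \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

Write $\alpha_j=1/\pjp$, $\alpha=1/\pp$ and $X_j=L^\pjp(w_j)$. It is convenient to treat the target space and the associate spaces together, so we define
\[
\gamma_0=\alpha,\quad\omega_0=w,\qquad\gamma_j=1-\alpha_j,\quad\omega_j=w_j^{-1}\quad(1\le j\le m),
\]
and $Y_i=L^{1/\gamma_i}(\omega_i)$. By Lemma~\ref{lemma:var}, $Y_0=X_1\cdots X_m$ and $Y_j=X_j'$. The spaces in (iii) are the $Y_i^{1/m}$. Note that
\begin{equation}\label{eqn:sym}
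\gamma_i\ge0,\qquad\sum_{i=0}^m\gamma_i=m,\qquad\prod_{i=0}^m\omega_i=1 .
\end{equation}
We denote the $j$-th factor of $a(Q,t)$ by $a_j(Q,t)$. It is positive and non-decreasing in $t$.

\subsection*{The equivalence of (i) and (iii)}
Assume (i). By Theorem~\ref{thm:bfs}(b) and Proposition~\ref{prop:reg}, $M$ is bounded on every $Y_i^{1/m}$. By Theorem~\ref{thm:bfs}(d), $X_j\subset L^r_{\rm loc}$ for some $r>1$. Suppose that $(p_j)_-<s<r$. Then there is a bounded set $E$ of positive measure on which $\pjp\le s$ and $w_j$ is bounded. This gives $L^s(E)\subset X_j\subset L^r_{\rm loc}$, which is impossible. So $(p_j)_-\ge r$, and (iii) holds.

The converse is the case $\delta=1/m$ of the following lemma.

\begin{lemma}\label{lemma:delta}
Suppose that $(p_j)_->1$ for all $j$ and that, for some $0<\delta<1$, $M_\delta$ is bounded on $Y_0,\dots,Y_m$. Then \textup{(i)} holds.
\end{lemma}

\begin{proof}
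The operator $M$ is bounded on $W=(X_j')^\delta=L^{\cpjp/\delta}(w_j^{-\delta})$, and the exponent of this space is bounded. By Lemmas~\ref{lemma:var}(3) and~\ref{lemma:lerner}, $M$ is bounded on $W'$. By Proposition~\ref{prop:reg}, $X_j$ is $A_{1/\delta}$-regular. So condition (c) of Theorem~\ref{thm:bfs} holds.
\end{proof}

\subsection*{The necessity of (ii)}
Assume (i). We have already shown that $(p_j)_->1$. Since $\prod_j\av{|f_j|}_Q\chi_Q\le\M\vec f$, Lemma~\ref{lemma:var}(1) gives \eqref{eqn:Ap}, and so $a(Q,t)$ is always finite.

We claim that there is $C_0$ such that, for every finite family of pairs $(Q_i,t_i)$,
\begin{equation}\label{eqn:test}
\sum_it_i\le2\quad\Longrightarrow\quad\big\|w\sup_ia(Q_i,t_i)\chi_{3Q_i}\big\|_\pp\le C_0 .
\end{equation}
Indeed, by Lemma~\ref{lemma:var}(1) and \eqref{eqn:ball} there are $h_{ij}\in\Hh$ with
\[
a_j(Q_i,t_i)\le3\av{(t_ih_{ij})^{\alpha_j}w_j^{-1}}_{Q_i}.
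\]
Let $f_j=(\sum_it_ih_{ij})^{\alpha_j}w_j^{-1}$. Then $\|f_j\|_{X_j}\le2$, and $a(Q_i,t_i)\le3^{m+nm}\M\vec f$ on $3Q_i$. So \eqref{eqn:test} follows from (i).

Next we use a packing argument, adapted from Diening~\cite{Die} and Lerner~\cite[Lemma~5.2]{Ler17} to cubes that may overlap. Let
\[
\Gamma=(1-2^{-1/m})^{-m},\qquad K=2C_0\Gamma,
\]
and let $\mathcal B$ be a finite family of $K$-bad pairs. Sort it into the classes $\mathcal B_k$ on which $2^k<a(Q,t)\le2^{k+1}$. By the Vitali covering lemma, each class has a subfamily whose cubes are pairwise disjoint and whose triples cover all the cubes of that class. Let $\mathcal V$ be the union of these subfamilies. Then
\begin{equation}\label{eqn:vitali}
\sup_{\mathcal B}a(Q,t)\chi_Q\le2\sup_{\mathcal V}a(Q,t)\chi_{3Q}.
\end{equation}

We show that $\sum_{\mathcal V}t\le1$. If not, then since each $t\le1$ there is $\mathcal V'\subset\mathcal V$ with $1<\sum_{\mathcal V'}t\le2$. Let $F=\sup_{\mathcal V'}a(Q,t)\chi_Q$. By \eqref{eqn:test} and \eqref{eqn:ball}, $Fw\le C_0g^\alpha$ for some $g\in\Hh$. The pairs in $\mathcal V'$ whose cubes contain a given point $x$ lie in different classes. List their values $a(Q,t)$ as $a^{(0)}>a^{(1)}>\cdots$. Then $a^{(l)}\le2^{1-l}F(x)$, so
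\[
a^{(l)}w(x)/K\le2^{-l}\Gamma^{-1}g(x)^{\alpha(x)} .
\]
Since $p(x)\ge1/m$, it follows that
\[
\sum_{\mathcal V'}\big(a(Q,t)w(x)/K\big)^{p(x)}\chi_Q(x)\le\sum_{l\ge0}(2^{-l}\Gamma^{-1})^{1/m}g(x)=g(x).
\]
(If $p(x)=\infty$, every term on the left is zero.) On the other hand, a pair is $K$-bad exactly when $\int_Q(a(Q,t)w/K)^{p(x)}dx>t$. Integrating, we get $\sum_{\mathcal V'}t\le\int g\le1$, a contradiction.

Now \eqref{eqn:test} and \eqref{eqn:vitali} give $\|w\sup_{\mathcal B}a(Q,t)\chi_Q\|_\pp\le2C_0$. Since the cubes are open, the Lindel\"of property shows that $\E_K$ is the supremum over a countable family of bad pairs. By monotone convergence, $\|\E_Kw\|_\pp\le2C_0$.

\subsection*{The sufficiency of (ii)}
We verify the hypothesis of Lemma~\ref{lemma:delta}. Since $\E_K$ decreases as $K$ increases, we may assume that $K\ge1$ and $\|\E_Kw\|_\pp\le K$. Thus $\E_Kw\le KH^\alpha$ for some $H\ge0$ with $\int H=1$. Below, all constants depend only on $n$, $m$ and $K$.

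\subsubsection*{Step 1: a bound on each cube}
Fix a pair $(Q,t)$. If it is $K$-bad, then $a(Q,t)w\le KH^\alpha$ on $Q$. If it is not, then by \eqref{eqn:ball}, $a(Q,t)w\le K(tk_0)^\alpha$ on $Q$ for some $k_0\in\Hh$. In the first case put $k_0=0$. In both cases every $a_j(Q,t)$ is finite, and by \eqref{eqn:ball} there are $k_j\in\Hh$ such that
\[
t^{\alpha_j}w_j^{-1}\le|Q|\,a_j(Q,t)\,k_j^{1-\alpha_j}\quad\text{on }Q .
\]
Define
\[
c_0=\frac{a(Q,t)}K,\qquad c_j=\frac{t}{|Q|\,a_j(Q,t)},\qquad k=k_0+\dots+k_m .
\]
Then $\int k\le m+1$, and
\begin{equation}\label{eqn:local}
c_i\omega_i\le(H+tk)^{\gamma_i}\ \text{ on }Q\quad(0\le i\le m),
\qquad\prod_{i=0}^mc_i=\frac1K\Big(\frac t{|Q|}\Big)^m .
\end{equation}

\subsubsection*{Step 2: an estimate in $BMO$}
Let $h_0\in\Hh$, and put
\[
h=c\,\big(M((h_0+H)^{1/2})\big)^2,\qquad g_i=h^{\gamma_i}/\omega_i .
\]
Since $M$ is bounded on $L^2$, we can fix $c=c(n)$ so that $h\in\Hh$. We have $h_0+H\lesssim h$, and $[h^{1/4}]_{A_1}\lesssim1$ by Lemma~\ref{lemma:weights}(4).

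Given a cube $Q$, let $\lambda=\inf_Qh>0$ and $t_Q=\lambda|Q|\le1$. Let $c_i$ and $k=k_Q$ be given by Step~1 for the pair $(Q,t_Q)$, and put $b=h+H+t_Qk_Q$. On $Q$,
\[
1\le\frac h\lambda\le\frac b\lambda\lesssim\frac h\lambda+|Q|k_Q .
\]
Hence $\av{(b/\lambda)^{1/4}}_Q\lesssim1$, and so $\av{\log(b/\lambda)}_Q\lesssim1$.

By \eqref{eqn:local} and \eqref{eqn:sym}, the functions $d_i=\log\big(b^{\gamma_i}/(c_i\omega_i)\big)$ satisfy
\[
d_i\ge0,\qquad\sum_{i=0}^md_i=m\log(b/\lambda)+\log K\qquad\text{on }Q .
\]
Therefore $\av{d_i}_Q\lesssim1$ for each $i$. Moreover, $\log(g_i/c_i)=d_i-\gamma_i\log(b/h)$ and $0\le\log(b/h)\le\log(b/\lambda)$. We conclude that
\[
\av{|\log g_i-\log c_i|}_Q\lesssim1 .
\]
This holds for every cube, and $g_i$ does not depend on the cube. So $\|\log g_i\|_{BMO}\lesssim1$ and $\av{g_i}_{0,Q}\approx c_i$. By Lemma~\ref{lemma:weights}(5) and \eqref{eqn:local}, there is $\delta\in(0,1)$, independent of $h_0$, such that
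\begin{equation}\label{eqn:key}
\av{g_i}_{\delta,Q}\,\omega_i\lesssim(H+t_Qk_Q)^{\gamma_i}\quad\text{on }Q .
\end{equation}

\subsubsection*{Step 3: summation}
Let $f$ be bounded with compact support and $\|f\|_{Y_i}\le1$. Choose $h_0\in\Hh$ with $|f|\omega_i\le h_0^{\gamma_i}$, and apply Step~2. Then $|f|\lesssim g_i$. Let $\Ss$ be the Calder\'on--Zygmund cubes of $|f|^\delta$ in a grid $\D$. By \eqref{eqn:CZ} and \eqref{eqn:key},
\[
\big(M^\D(|f|^\delta)\big)^{1/\delta}\omega_i\lesssim\Big(H+\sum_{Q\in\Ss}t_Qk_Q\Big)^{\gamma_i}.
\]
The function in parentheses on the right has integral at most $1+2(m+1)$, because
\[
\sum_{Q\in\Ss}t_Q\le2\sum_{Q\in\Ss}|E_Q|\inf_Qh\le2\int h\le2 .
\]
Summing over the grids, we get $\|M_\delta f\|_{Y_i}\lesssim1$. Monotone convergence removes the restrictions on $f$. By Lemma~\ref{lemma:delta}, the proof is complete. \qed

\section{Proof of Theorem~\ref{thm:series}}\label{sec:series}

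The necessity depends on a linear estimate. The density $h$ in its proof is a compatible density in the sense of~\cite{GOR}, where interpolation in $t$ is also used. The additional point is the gain $\varepsilon$, which makes the series converge.

\begin{lemma}\label{lemma:gain}
Let $1<q_-\le q_+<\infty$, and suppose that $M$ is bounded on $L^\qq(v)$. Then $\log v\in L^1_{\rm loc}$, and there are $h\in\Hh$ and $\varepsilon>0$ such that
\[
\|t^{-1/\qq}v\chi_Q\|_\qq\lesssim\av{(t/|Q|)^{-1/\qq}v}_{0,Q}
\]
for all cubes $Q$ and all $t$ with $(|Q|\inf_Qh)^{1+\varepsilon}\le t\le1$.
\end{lemma}

\begin{proof}
Let $\gamma=1/\qq$. By Lemma~\ref{lemma:lerner}, $M$ is also bounded on $L^\cqq(v^{-1})$. Apply Lemma~\ref{lemma:fixed} to the spaces $L^\qq(v)$ and $L^\cqq(v^{-1})$, taking for $(T_\nu,P_\nu)$ the four pairs
\[
(MF,\,F),\qquad(MG,\,G),\qquad((FG)^\gamma v^{-1},\,F),\qquad((FG)^{1-\gamma}v,\,G).
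\]
For the last two, \eqref{eqn:step} holds because $\int FG\le2$. We obtain $U,V\in A_1$ such that $h=UV/2\in\Hh$, $h^\gamma v^{-1}\lesssim U$ and $h^{1-\gamma}v\lesssim V$. These two inequalities give $v\approx U^{\gamma-1}V^\gamma$. In particular $\log v\in L^1_{\rm loc}$.

Fix $Q$, and let $\psi_t=(t/|Q|)^{-\gamma}v$ and $\phi_t=\psi_t/\av{\psi_t}_{0,Q}$. By the definition of the norm, it suffices to prove $\av{\phi_t^{\qq}}_Q\lesssim1$. Note that $\log\phi_t(x)$ is an affine function of $\log t$.

First let $t=1$. Put $A=\|v\chi_Q\|_\qq$ and $A'=|Q|^{-1}\|v^{-1}\chi_Q\|_\cqq$. The boundedness of $M$ gives $AA'\lesssim1$. By Lemma~\ref{lemma:var}(1), $\av{\psi_1}_Q\le2A$ and $\av{\psi_1^{-1}}_Q\le2A'$. Jensen's inequality now gives $\av{\psi_1}_{0,Q}\approx A$. Since $q_+<\infty$,
\begin{equation}\label{eqn:one}
\av{\phi_1^{\qq}}_Q\lesssim1,\qquad\av{\phi_1^{-1}}_Q\lesssim1 .
\end{equation}

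Next let $t_0=|Q|\inf_Qh\in(0,1]$, $\tilde U=U/\inf_QU$ and $\tilde V=V/\inf_QV$. On $Q$ the functions $\tilde U,\tilde V$ are at least $1$, and their averages are bounded. Hence $\av{\log\tilde U+\log\tilde V}_Q\lesssim1$, and so $\inf_Qh\approx\inf_QU\cdot\inf_QV$. It follows that $\psi_{t_0}\inf_QU\approx\tilde U^{\gamma-1}\tilde V^\gamma$, and the geometric mean of this function on $Q$ is comparable to $1$. Thus $\phi_{t_0}^{\qq}\lesssim\tilde V$. By Lemma~\ref{lemma:weights}(2) there is $r>1$ such that
\begin{equation}\label{eqn:tzero}
\av{\phi_{t_0}^{r\qq}}_Q\lesssim1 .
\end{equation}

Choose $\varepsilon>0$ so small that $s=r/(1+\varepsilon)>1$ and $\varepsilon s'q_+\le1$. Let $t_1=t_0^{1+\varepsilon}$. Then $\phi_{t_1}=\phi_{t_0}^{1+\varepsilon}\phi_1^{-\varepsilon}$, and by Young's inequality
\[
\phi_{t_1}^{\qq}\le\phi_{t_0}^{r\qq}+\phi_1^{-\varepsilon s'\qq}\le\phi_{t_0}^{r\qq}+1+\phi_1^{-1}.
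\]
For $t_1\le t\le1$ we have $\phi_t\le\max(\phi_{t_1},\phi_1)$. So \eqref{eqn:one} and \eqref{eqn:tzero} complete the proof.
\end{proof}

\subsection*{Necessity}
Assume \eqref{eqn:main} and $p_+<\infty$. In the notation of Section~\ref{sec:proof-main}, let $q_i=m/\gamma_i$ and $v_i=\omega_i^{1/m}$, $0\le i\le m$. Each $q_i$ is bounded and bounded away from $1$, and by Theorem~\ref{thm:main} $M$ is bounded on $L^{q_i(\cdot)}(v_i)$. Let $h_i,\varepsilon_i$ be given by Lemma~\ref{lemma:gain}. By \eqref{eqn:sym}, $\sum_i1/q_i=1$ and $\prod_iv_i=1$. So if $\max_i(|Q|\inf_Qh_i)^{1+\varepsilon_i}\le t\le1$, then
\[
[\vec w]_{Q,t}^{1/m}=\frac t{|Q|}\prod_{i=0}^m\|t^{-1/q_i}v_i\chi_Q\|_{q_i(\cdot)}
\lesssim\frac t{|Q|}\prod_{i=0}^m\av{(t/|Q|)^{-1/q_i}v_i}_{0,Q}=1 .
\]
For large $K$ it follows that $\tau_K(3Q)\lesssim\sum_i(|Q|\inf_Qh_i)^{1+\varepsilon_i}$.

Now let $h\in\Hh$ and $\varepsilon>0$. Since $\inf_Qh\le\min(h(x),|Q|^{-1})$ for a.e.\ $x\in Q$,
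\[
\sum_{Q\in\D_0}\big(|Q|\inf_Qh\big)^{1+\varepsilon}
\le\int_{\R^n}\sum_{k\in\Z}2^{kn\varepsilon}\min\big(h(x),2^{-kn}\big)^{1+\varepsilon}dx
\lesssim\int_{\R^n}h\,dx .
\]
This proves \eqref{eqn:series}.

\subsection*{Sufficiency}
From Definition~\ref{defn:main}, for cubes $P\subset R$ and $0<s\le t\le1$,
\begin{gather}
a(P,t)\le(|R|/|P|)^ma(R,t),\qquad[\vec w]_{P,t}\le(|R|/|P|)^m[\vec w]_{R,t},\label{eqn:mono}\\
(s/t)^m[\vec w]_{P,t}\le[\vec w]_{P,s}\le(t/s)^m[\vec w]_{P,t}.\label{eqn:cont}
\end{gather}
Assume \eqref{eqn:series}. Then $[\vec w]_{3Q,1}>K$ for only finitely many $Q\in\D_0$. Every cube $P$ lies in infinitely many cubes $3Q$, so $[\vec w]_{P,1}<\infty$ by \eqref{eqn:mono}. After increasing $K$, we may thus assume that $[\vec w]_{3Q,1}\le K$ for all $Q\in\D_0$.

Write $\tau_Q=\tau_K(3Q)$. By \eqref{eqn:cont}, $[\vec w]_{3Q,t}$ is continuous in $t$, so $[\vec w]_{3Q,\tau_Q}\le K$ whenever $\tau_Q>0$. For such $Q$, \eqref{eqn:ball} gives $k_Q\in\Hh$ with
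\[
a(3Q,\tau_Q)\,w\le K(\tau_Qk_Q)^{1/\pp}\quad\text{on }3Q .
\]
Let $K'=6^{nm}K$ and let $(P,t)$ be $K'$-bad. Choose $Q\in\D_0$ with $P\subset3Q$ and $\ell(Q)\le2\ell(P)$. By \eqref{eqn:mono}, $(3Q,t)$ is $K$-bad. Hence $t\le\tau_Q$ and $a(P,t)\le6^{nm}a(3Q,\tau_Q)$. Therefore
\[
\E_{K'}w\le K'\Big(\sum_{Q:\,\tau_Q>0}\tau_Qk_Q\Big)^{1/\pp}.
\]
By \eqref{eqn:series} the right-hand side is in $L^\pp$, and Theorem~\ref{thm:main} gives \eqref{eqn:main}. \qed

\section{Proofs of Theorem~\ref{thm:avg} and Corollary~\ref{cor:sio}}\label{sec:appl}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
One direction follows from $T_\Qq\le\M$. Conversely, suppose that the $T_\Qq$ are uniformly bounded. If $|f|^m\le\prod_j|f_j|$, then $(S_\Qq f)^m\le T_\Qq\vec f$. So the $S_\Qq$ are uniformly bounded on $L^{m\pp}$.

Fix $\Qq$ and $f_j\ge0$ with $\|f_j\|_\pjp\le1$. Apply Lemma~\ref{lemma:fixed} as in Section~\ref{sec:bfs}, with $T_\Qq$ in place of $\M$. We get $R_j\ge f_j/3$ with $\|R_j\|_\pjp\le1$ that satisfy \eqref{eqn:joint}, and hence \eqref{eqn:Am}, for every $Q\in\Qq$. The constant is independent of $\Qq$. By H\"older's inequality and \eqref{eqn:Am},
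\[
\int(S_\Qq g)^mf_j\le3\sum_{Q\in\Qq}\av{|g|}_Q^m\int_QR_j\lesssim\int|g|^mR_j\lesssim\|g\|_{m\cpjp}^m .
\]
Taking the supremum over $f_j$, we see that the $S_\Qq$ are uniformly bounded on $L^{m\cpjp}$.

The exponents $m\pp$ and $m\cpjp$ are bounded and bounded away from $1$. So Diening's theorem gives condition (iii) of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sio}]
We use pointwise sparse domination~\cite{CR,LN}: $|T\vec f|$ is at most a constant times the sum of $3^n$ functions $\sum_{Q\in\Ss}\prod_j\av{|f_j|}_Q\chi_Q$, where the cubes of each family $\Ss$ have pairwise disjoint subsets $E_Q$ with $|E_Q|\gtrsim|Q|$.

Let $Y=L^{m\pp}(w^{1/m})$. By Theorem~\ref{thm:main}(iii) and Lemmas~\ref{lemma:var}(3) and~\ref{lemma:lerner}, $M$ is bounded on $Y'$. Since $s\mapsto s^{1/m}$ is subadditive, for $g\ge0$ with $\|g\|_{Y'}\le1$ we have
\begin{align*}
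\int|T\vec f|^{1/m}g&\lesssim\sum_{\Ss}\sum_{Q\in\Ss}\prod_j\av{|f_j|}_Q^{1/m}\av g_Q|E_Q|\\
&\lesssim\int(\M\vec f)^{1/m}Mg\lesssim\|(\M\vec f)\,w\|_\pp^{1/m}.
\end{align*}
Take the supremum over $g$ and apply \eqref{eqn:main}.
\end{proof}

\section{Two examples}\label{sec:ex}

In both examples $m=2$ and $w_1=w_2=1$. We write $\alpha_j=1/\pjp$ and $\varrho(x)=e+|x|$. The first example shows how to check condition (ii), and that even the unweighted problem cannot be treated one factor at a time. Oscillating exponents of this kind go back to Lerner; see~\cite{Ler10}.

\begin{example}
Let $\sigma(u)=\frac1{20}\sin(10\log\log u)$ for $u\ge e$, and let
\[
\alpha_1=\tfrac14+\sigma(\varrho),\qquad\alpha_2=\tfrac14-\sigma(\varrho).
\]
Then $\M:L^{p_1(\cdot)}\times L^{p_2(\cdot)}\to L^2$ is bounded, but $M$ is bounded on neither $L^{p_1(\cdot)}$ nor $L^{p_2(\cdot)}$.

Let $e\le u\le R$ and $s=\log(R/u)/\log R$. Considering $s\le\frac16$ and $s>\frac16$ separately, we get
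\begin{equation}\label{eqn:sigma}
|\sigma(u)-\sigma(R)|\le\min\Big(\frac12\log\frac1{1-s},\frac1{10}\Big)\le\frac35s .
\end{equation}
Fix $Q$. Let $R=\sup_Q\varrho$, let $\bar\alpha_j=\frac14\pm\sigma(R)$ with the sign used in $\alpha_j$, and let $\lambda_Q=(2R)^{-1.1n}\le|Q|^{-1}$. Suppose that $\lambda=t/|Q|\ge\lambda_Q$.

If $\lambda\le1$, then \eqref{eqn:sigma} and $\cpjp\le\frac{10}7$ give $\lambda^{(\alpha_j-\bar\alpha_j)p_j'}\lesssim(R/\varrho)^{0.95n}$ on $Q$. The right-hand side has bounded average on $Q$, since $\varrho^{-0.95n}\in A_1$. If $\lambda>1$, then $\ell(Q)<1$ and $|\alpha_j-\bar\alpha_j|\log\lambda\lesssim\ell(Q)\log(1/\ell(Q))\lesssim1$ on $Q$. In both cases
\[
a_j(Q,t)=\|\lambda^{\alpha_j}|Q|^{-1/p_j'}\chi_Q\|_\cpjp\lesssim\lambda^{\bar\alpha_j}.
\]
So for a suitable $K$ we have $a(Q,t)\le K\lambda^{1/2}$, that is, $[\vec w]_{Q,t}\le K$. A $K$-bad pair must therefore have $t<\lambda_Q|Q|$, and then $a(Q,t)\le K\lambda_Q^{1/2}$ by monotonicity. Hence $\E_K\le K\varrho^{-0.55n}\in L^2$, and Theorem~\ref{thm:main} applies.

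For the negative statement, let $A_u=\{u/2<\varrho<u\}$ with $u$ large. The oscillation of $\alpha_j$ on $A_u$ is $O(1/\log u)$, so $\|\chi_{A_u}\|_\pjp\approx u^{n(1/4\pm\sigma(u))}$. Take $u\to\infty$ with $\pm\sigma(u)=\frac1{20}$, and let $\log R=e^{\pi/10}\log u$, so that $\pm\sigma(R)=-\frac1{20}$. Then $M\chi_{A_R}\gtrsim\chi_{A_u}$, while
\[
\|\chi_{A_u}\|_\pjp\big/\|\chi_{A_R}\|_\pjp\approx u^{0.3n}R^{-0.2n}\to\infty,
\]
because $e^{\pi/10}<\frac32$.
\end{example}

\begin{example}\label{ex:infty}
Condition \eqref{eqn:series} is not necessary when $p_+=\infty$. Let $\alpha_1=\alpha_2=1/(2\log\varrho)$. This function is log-H\"older continuous, so $M$ is bounded on $L^\pjp$ by~\cite[Theorem~4.3.8]{DHHR}, and \eqref{eqn:main} holds.

Let $Q$ contain the unit ball and let $|Q|^{-1}\le t\le1$. On at least half of $Q$ we have $|x|\ge\ell(Q)/4$. So by Lemma~\ref{lemma:var}(1),
\[
a_j(Q,t)\ge\tfrac12\av{(t/|Q|)^{\alpha_j}}_Q\ge\tfrac12\av{|Q|^{-2\alpha_j}}_Q\gtrsim1 .
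\]
On the unit ball $1/\pp\ge\frac12$, and hence $[\vec w]_{Q,t}\gtrsim t^{-1/2}$. For each $K$, then, $\tau_K$ is bounded away from zero on all large cubes that contain the unit ball, and the series diverges.
\end{example}

\begin{thebibliography}{99}

\bibitem{Cao} M.~Cao, \emph{Multilinear extrapolation on Banach function spaces}, arXiv:2610.35364.

\bibitem{Cen} X.~Cen, \emph{New variable weighted conditions for fractional maximal operators over spaces of homogeneous type}, arXiv:2408.04544.

\bibitem{CHSW} X.~Cen, Q.~He, Z.~Song and Z.~Wang, \emph{New fractional type weights and the boundedness of some operators}, arXiv:2310.10470.

\bibitem{CR} J.~M. Conde-Alonso and G.~Rey, \emph{A pointwise estimate for positive dyadic shifts and some applications}, Math. Ann. 365 (2016), 1111--1135.

\bibitem{CDH} D.~Cruz-Uribe, L.~Diening and P.~H\"ast\"o, \emph{The maximal operator on weighted variable Lebesgue spaces}, Fract. Calc. Appl. Anal. 14 (2011), 361--374.

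\bibitem{CFN} D.~Cruz-Uribe, A.~Fiorenza and C.~J. Neugebauer, \emph{Weighted norm inequalities for the maximal operator on variable Lebesgue spaces}, J. Math. Anal. Appl. 394 (2012), 744--760.

\bibitem{CG} D.~Cruz-Uribe and O.~M. Guzm\'an, \emph{Weighted norm inequalities for the bilinear maximal operator on variable Lebesgue spaces}, Publ. Mat. 64 (2020), 453--498; arXiv:1811.00618.

\bibitem{Die} L.~Diening, \emph{Maximal function on Musielak--Orlicz spaces and generalized Lebesgue spaces}, Bull. Sci. Math. 129 (2005), 657--700.

\bibitem{DHHR} L.~Diening, P.~Harjulehto, P.~H\"ast\"o and M.~R\r{u}\v{z}i\v{c}ka, \emph{Lebesgue and Sobolev spaces with variable exponents}, Lecture Notes in Math. 2017, Springer, 2011.

\bibitem{GR} J.~Garc\'ia-Cuerva and J.~L. Rubio de Francia, \emph{Weighted norm inequalities and related topics}, North-Holland, 1985.

\bibitem{GOR} F.~Gon\c calves, T.~Oikari and T.~Roberts, \emph{An $A_1$ characterization of the boundedness of the maximal function on weighted variable Lebesgue spaces}, arXiv:2611.33058.

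\bibitem{Ler10} A.~K. Lerner, \emph{On some questions related to the maximal operator on variable $L^p$ spaces}, Trans. Amer. Math. Soc. 362 (2010), 4229--4242.

\bibitem{Ler17} A.~K. Lerner, \emph{On a dual property of the maximal operator on weighted variable $L^p$ spaces}, Contemp. Math. 693 (2017), 283--300.

\bibitem{LerDual} A.~K. Lerner, \emph{Dual boundedness of the maximal operator on concave Banach function spaces}, arXiv:2608.01140.

\bibitem{LerInt} A.~K. Lerner, \emph{An integral test for the maximal operator on variable Lebesgue spaces}, arXiv:2611.39868.

\bibitem{LN} A.~K. Lerner and F.~Nazarov, \emph{Intuitive dyadic calculus: the basics}, Expo. Math. 37 (2019), 225--265.

\bibitem{LO} A.~K. Lerner and S.~Ombrosi, \emph{A boundedness criterion for general maximal operators}, Publ. Mat. 54 (2010), 53--71.

\bibitem{LOPTT} A.~K. Lerner, S.~Ombrosi, C.~P\'erez, R.~H. Torres and R.~Trujillo-Gonz\'alez, \emph{New maximal functions and multiple weights for the multilinear Calder\'on--Zygmund theory}, Adv. Math. 220 (2009), 1222--1264.

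\bibitem{LoN} E.~Lorist and Z.~Nieraeth, \emph{Banach function spaces done right}, Indag. Math. 35 (2024), 247--268.

\bibitem{Loz} G.~Ya. Lozanovskii, \emph{On some Banach lattices}, Siberian Math. J. 10 (1969), 419--431.

\bibitem{Nie19} Z.~Nieraeth, \emph{Quantitative estimates and extrapolation for multilinear weight classes}, Math. Ann. 375 (2019), 453--507.

\bibitem{Nie24} Z.~Nieraeth, \emph{The Muckenhoupt condition}, arXiv:2405.20907.

\bibitem{Rut} D.~V. Rutsky, \emph{$A_1$-regularity and boundedness of Calder\'on--Zygmund operators}, Studia Math. 221 (2014), 231--247.

\bibitem{Rut2} D.~V. Rutsky, \emph{$A_1$-regularity and boundedness of Calder\'on--Zygmund operators. II}, arXiv:1505.00518.

\end{thebibliography}

\end{document}
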